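\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newenvironment{notation}{\begin{list}{}{%
  \setlength{\labelwidth}{4\parindent}\setlength{\labelsep}{\parindent}%
  \setlength{\leftmargin}{5\parindent}\setlength{\itemsep}{0pt}}}{\end{list}}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Lcal}{\mathcal{L}}
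\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\gD}{\mathfrak{D}}
\newcommand{\hhat}{{\hat h}}
\newcommand{\Kbar}{{\bar K}}
\newcommand{\Ksep}{K^{\textup{sep}}}
\newcommand{\Gdiv}{\Gamma_{\textup{div}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\Ver}{\operatorname{Ver}}

\begin{document}

\title[Heights over division fields in positive characteristic]
{R\'emond's generalized Lehmer problem for elliptic curves over global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a non-isotrivial elliptic curve over a global function field $K$ of
characteristic $p$, and let $\Gdiv$ be the division group of a subgroup of
$E(\Kbar)$ of finite rank. We show that a point outside $\Gdiv$ of degree $D$
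over $K(\Gdiv)$ has canonical height at least $c/(DD_p)$, where $D_p$ is the
$p$-part of $D$, and that this bound is best possible. Thus the function field
analogue of R\'emond's conjecture holds in all degrees prime to $p$, in
particular in degree one, and fails in general.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}

For a subgroup $\Gamma$ of an elliptic curve $E/K$, write
\[
  \Gdiv=\{P\in E(\Kbar): nP\in\Gamma\text{ for some }n\ge1\},
  \qquad K_\Gamma=K(\Gdiv).
\]
If $\Gamma$ has positive rank, then $\Gdiv$ contains points of arbitrarily small
positive height. Our main theorem determines how small the remaining points can be.

\begin{theorem}\label{theorem:main}
Let $K$ be a global function field of characteristic $p$, let $E/K$ be a
non-isotrivial elliptic curve with canonical height $\hhat$, and let
$\Gamma\subset E(\Kbar)$ be a subgroup of finite rank. There is a constant
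$c=c(E,K,\Gamma)>0$ such that
\[
  \hhat(Q)\ge\frac{c}{D\,D_p}\qquad\text{for all $Q\in E(\Kbar)\smallsetminus\Gdiv$,}
\]
where $D=[K_\Gamma(Q):K_\Gamma]$ and $D_p$ is the largest power of $p$ dividing $D$.
\end{theorem}

There is no restriction on $p$, on the rank of $\Gamma$, or on the separability
of $Q$. Neither $D$ nor $D_p$ can be replaced by a smaller power
(Example~\ref{example:sharp}). The case $D=1$ gives the following.

\begin{corollary}\label{corollary:gap}
The height $\hhat$ has a positive lower bound on $E(K_\Gamma)\smallsetminus\Gdiv$,
and $E(K_\Gamma)/\Gdiv$ is a free abelian group.
\end{corollary}

The second assertion follows from the first as in~\cite{GHP}: the function
$Q\mapsto\inf_{\gamma\in\Gdiv}\hhat(Q+\gamma)^{1/2}$ is a discrete norm on the
quotient, and an abelian group with a discrete norm is free~\cite{Steprans}.

Theorem~\ref{theorem:main} settles the analogue over global function fields of
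the following case of R\'emond's generalization of Lehmer's
problem~\cite[Conjecture~3.4]{Remond}.

\begin{conjecture}[R\'emond]\label{conjecture:remond}
Let $E$ be an elliptic curve over a number field $K$, and let
$\Gamma\subset E(\Kbar)$ be an $\End(E)$-submodule of finite rank. There is a
constant $c>0$ such that $\hhat(Q)\ge c/[K_\Gamma(Q):K_\Gamma]$ for all
$Q\notin\Gdiv$.
\end{conjecture}

Over number fields, this conjecture and its counterpart for $\GG_m$ are open for
groups of positive rank even in degree one, and we prove nothing about them here.
The known height gaps concern either $\Gamma$ of rank zero, or subfields of
$K_\Gamma$ in which only finitely many primes are allowed in the denominators.
The freeness statement over number fields is due to Checcoli and
Dill~\cite{CheccoliDill}. Over function fields, Hindry and
Silverman~\cite{HindrySilverman} bounded the height in terms of the degree over
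$K$, and Ghioca~\cite{Ghioca} obtained a height gap over the perfect closure
$K^{1/p^\infty}$, which is a subfield of $K_\Gamma$ already for $\Gamma=0$.
These results are collected in Table~\ref{table:history}.

\begin{table}[ht]
\begin{center}\small
\begin{tabular}{|c|c|c|c|}\hline
Bound & Group & Field of definition & Reference\\ \hline\hline
$c$ & $\GG_m$, number field & $K^{\textup{ab}}$ & \cite{AmorosoDvornicich,AmorosoZannier}\\ \hline
$c$ & abelian variety, number field & $K^{\textup{ab}}$ & \cite{BakerSilverman}\\ \hline
$c$ & $E/\QQ$ & $\QQ(E_{\textup{tors}})$ & \cite{Habegger}\\ \hline
$c$ & $\GG_m$, number field & roots at finitely many primes & \cite{Amoroso,Plessis,CDPT}\\ \hline
$cD^{-2}$ & $E$, function field & degree $D$ over $K$ & \cite{HindrySilverman}\\ \hline
$c$ & $E$, function field & $K^{1/p^\infty}$ & \cite{Ghioca}\\ \hline
\end{tabular}
\end{center}
\caption{Earlier lower bounds}\label{table:history}
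\end{table}

The proof has two halves. Sections~\ref{section:congruence}--\ref{section:separable}
treat division by integers prime to $p$. Frobenius elements are far from central
in a Kummer tower, so we regard the division points as extra coordinates and prove
a bound on $E^g$ over the prime-to-$p$ torsion field. This passage to higher
dimension is R\'emond's~\cite{Remond}, and it is useful only if the bound on $E^g$
has no logarithmic loss. We use Habegger's observation~\cite{Habegger} that a
supersingular place has a central power of Frobenius, Dobrowolski's
congruence~\cite{Dobrowolski}, and Hilbert functions in the manner of
Amoroso, David and Viada~\cite{AmorosoDavid,AmorosoViada}. Baker and
Silverman~\cite[Section~7]{BakerSilverman} strengthen a congruence by factoring
$[p]$ through Frobenius on the special fiber. In characteristic $p$ the
factorization holds on the whole model, so it multiplies the order of a
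congruence by $p$ and can be iterated. We use this in both halves.

Sections~\ref{section:inseparable}--\ref{section:completion} treat division by
powers of $p$, which creates both inseparability and wild ramification. A
differential argument of the kind used by Kim~\cite{Kim} and
R\"ossler~\cite{Rossler} bounds the first in terms of the second. This is just
enough to make an inertia congruence in the style of~\cite{AmorosoDvornicich}
uniform in the tower.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation}\label{section:notation}

The following notation is fixed from now on.

\begin{notation}
\item[$K$] a global function field of characteristic $p$ and genus $g_K$.
\item[$E/K$] an elliptic curve whose $j$-invariant is not in $\bar\FF_p$. Thus $E$
is ordinary and $\End(E)=\ZZ$.
\item[{$E[n]$}] the group of $n$-torsion points in $E(\Kbar)$.
\item[$\chi$] the character $\Aut(\Kbar/K)\to\ZZ_p^*$ giving the action on
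$E[p^\infty]\cong\QQ_p/\ZZ_p$.
\item[$\Frob$] the Frobenius isogeny $E\to E^{(p)}$. Its dual is $\Ver$, so
$[p]=\Ver\circ\Frob$.
\item[$v$] a place of $K$, viewed as a valuation with value group $\ZZ$.
\item[$w$] a valuation of $\Kbar$ extending some $v$, with valuation ring $\Ocal_w$.
\item[$dw$] the $\Aut(\Kbar/K)$-invariant measure on the set of all $w$ that gives
mass $\deg v$ to the set of $w$ above $v$.
\item[$\delta(L/L_0)$] the number $\int w(\gD_{L/L_0})\,dw$, where $\gD$ is the
different and $K\subset L_0\subset L$ are finite separable extensions. It is
additive in towers.
\end{notation}

The product formula reads $\int w(a)\,dw=0$ for $a\in\Kbar^*$.

\begin{remark}\label{remark:inseparable}
Let $Q\in E(\Kbar)$, let $M$ be the separable closure of $K$ in $K(Q)$, and let
$p^j=[K(Q):M]$. Since $[M:M^p]=p$, we have $K(Q)=M^{1/p^j}$. Hence $\Frob^j(Q)$ and
$p^jQ$ are defined over $M$.
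\end{remark}

\begin{remark}\label{remark:perfect}
If $T$ has order $p^n$, then the isogeny dual to $E\to E/\langle T\rangle$ is purely
inseparable, so $K(T)$ contains $j(E)^{1/p^n}$. The inseparable degree of $K(T)/K$
therefore tends to infinity with $n$. In particular $K_\Gamma$ contains
$K^{1/p^\infty}$ and is a perfect field.
\end{remark}

\begin{example}\label{example:sharp}
Fix $Q_0\notin\Gdiv$, of degree $D_0$ over $K_\Gamma$; such points exist because
$E(\Kbar)$ has infinite rank. Let $p^aNQ=Q_0$ with $p\nmid N$. The extension
$K_\Gamma(Q)/K_\Gamma(Q_0)$ is Galois, and its group embeds in $E[p^aN]$. So the
degree $D$ of $Q$ divides $D_0p^aN^2$, while $\hhat(Q)=\hhat(Q_0)/(p^{2a}N^2)$. Hence
\[
  DD_p\,\hhat(Q)\le D_0^2\,\hhat(Q_0)
  \qquad\text{and}\qquad
  D\,\hhat(Q)\le p^{-a}D_0\,\hhat(Q_0).
\]
The first inequality, with $a=0$ or with $N=1$, shows that
Theorem~\ref{theorem:main} is sharp. The second shows that the literal analogue of
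Conjecture~\ref{conjecture:remond} is false.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two reductions}\label{section:reduction}

\begin{definition}
A finite subset of $E(\Kbar)$ is \emph{$p$-primitive} if no two distinct points of
it differ by an element of $E[p^\infty]$.
\end{definition}

\begin{proposition}\label{proposition:reduction}
\leavevmode
\begin{enumerate}
\item[\textup{(a)}] In proving Theorem~\ref{theorem:main}, we may assume that $E$
has good or split multiplicative reduction at every place, that
$\chi\equiv1\pmod{p^2}$, and that $\Gamma$ is freely generated by points
$P_1,\dots,P_r\in E(K)$, with $r\ge0$.
\item[\textup{(b)}] It is enough to prove that $\hhat(Q)\ge c/D$ for those
$Q\notin\Gdiv$ whose set of conjugates over $K_\Gamma$ is $p$-primitive.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The theorem depends only on $\Gdiv$, so we may take $\Gamma$ to be free of
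finite rank. By Remark~\ref{remark:inseparable} we may also take
$\Gamma\subset E(\Ksep)$. All three conditions then hold over a finite Galois
extension $K'/K$. Passing to $K'$ multiplies $\hhat$ by a constant and replaces $D$
by a divisor of $D$.

(b) Let $Z$ be the set of conjugates of $Q$ over $K_\Gamma$, so that $\#Z=D$. All
torsion points are rational over $K_\Gamma$. Hence the torsion points that are
differences of points of $Z$ form the group $C=\{T:Z+T=Z\}$, whose order divides
$D$. The $p$-part of $C$ is $E[p^a]$ for some $p^a\le D_p$. The set $p^aZ$ is
$p$-primitive and has $D/p^a$ elements. The assumed bound gives
$p^{2a}\hhat(Q)\ge cp^a/D$, and so $\hhat(Q)\ge c/(DD_p)$.
\end{proof}

We make the assumptions in (a) for the rest of the paper. The function $j(E)$ is
nonconstant, so it has a pole and it takes a supersingular value. Thus $E$ has at
least one multiplicative place, and a finite nonempty set of supersingular places.
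At a multiplicative place we write $q_v$ for the Tate parameter, and we put
\[
  \Delta_E=\sum_{v\text{ bad}}v(q_v)\deg v>0,
  \qquad N_E=\sum_{v\text{ bad}}\deg v .
\]

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Small points do not cluster}\label{section:cluster}

For $P\ne O$ let $i_w(P)=\frac12\max\{0,-w(x(P))\}$, computed on a minimal
Weierstrass equation at $v$. This is the order to which $P$ is congruent to $O$.
The N\'eron function is $\lambda_w=i_w$ at a good place. At a multiplicative place,
if $P$ corresponds to $z$ under the Tate uniformization, it is
\[
  \lambda_w(P)=i_w(P)+\tfrac12B_2\bigl(w(z)/v(q_v)\bigr)v(q_v),
\]
where $B_2$ is the function of period $1$ equal to $t^2-t+\frac16$ on $[0,1]$.
Moreover $i_w(P)=w(z-1)$ if $w(z)=0$. We have
\begin{equation}\label{equation:neron}
  \hhat(P)=\int\lambda_w(P)\,dw,
  \qquad
  \lambda_w\ge-v(q_v)/24\quad\text{at bad places.}
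\end{equation}
See~\cite[Chapter~VI]{Silverman}. Multiplication by $p$ in the formal group is an
integral power series in the $p$th power of the parameter, so
\begin{equation}\label{equation:amplify}
  i_w(pP)\ge p\,i_w(P)\qquad\text{if $pP\ne O$.}
\end{equation}
We combine this with the averaging argument of~\cite{HindrySilverman}.

\begin{lemma}\label{lemma:cluster}
For every $\eta>0$ there is an $\epsilon>0$ with the following property. If
$\Sigma$ is a $p$-primitive set of $n$ points and $\hhat(x-y)\le\epsilon/n$ for all
$x,y\in\Sigma$, then
\[
  \sum_{x,y\in\Sigma,\;x\ne y}\int i_w(x-y)\,dw\le\eta n .
\]
\end{lemma}

\begin{proof}
The Fourier coefficients of $B_2$ are nonnegative and $B_2(0)=\frac16$. Hence
$\sum_{a\ne b}B_2(t_a-t_b)\ge-n/6$ for all real $t_1,\dots,t_n$. The set $p^k\Sigma$
has $n$ elements, so \eqref{equation:neron} and~\eqref{equation:amplify} give
\[
  p^k\sum_{x\ne y}\int i_w(x-y)\,dw-\frac{n\Delta_E}{12}
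  \le\sum_{x\ne y}\hhat(p^kx-p^ky)\le p^{2k}\epsilon n .
\]
Choose $k$ with $p^{-k}\Delta_E/12\le\eta/2$, and take $\epsilon=p^{-k}\eta/2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A congruence at a supersingular place}\label{section:congruence}

Fix $g\ge1$, let $A=E^g$, and put $\hhat(x_1,\dots,x_g)=\sum\hhat(x_i)$. Let $F$ be
the field generated over $K$ by the torsion points of order prime to $p$, and let
$G_F=\Aut(\Kbar/F)$.

Fix a supersingular place $v_0$ with uniformizer $\pi$, and let $\Acal$ be the
abelian scheme extending $A$ over the local ring of $v_0$. Some power of the
Frobenius endomorphism of the reduction of $E$ equals $[m]$, where $m\ge2$ is a
power of $p$. This endomorphism raises coordinates to the power $m^2$. The
extension $F/K$ is unramified at $v_0$. For every $w$ above $v_0$, the corresponding
power of the Frobenius element at $w$ acts on the prime-to-$p$ torsion as
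multiplication by $m$. It is therefore an element $\sigma\in\Gal(F/K)$ that does
not depend on $w$. Extend $\sigma$ to $\Kbar$, and for a $G_F$-stable closed set
$X\subset A(\Kbar)$ put
\[
  \Phi(X)=[m](\sigma^{-1}X).
\]
This set is again $G_F$-stable.

\begin{definition}
Let $w\mid v_0$, let $X\subset A(\Kbar)$ be finite, and let $e>0$. A point
$y\in A(\Kbar)=\Acal(\Ocal_w)$ is \emph{congruent to $X$ to order $e$ at $w$} if its
reduction modulo the ideal $\{a:w(a)\ge e\}$ factors through the Zariski closure of
$X$ in $\Acal_{\Ocal_w}$.
\end{definition}

In this case every section of a line bundle on $\Acal_{\Ocal_w}$ that vanishes on
$X$ has valuation at least $e$ at $y$.

\begin{proposition}\label{proposition:congruence}
Let $X\subset A(\Ksep)$ be finite and $G_F$-stable, and let $k\ge0$. At every
$w\mid v_0$, every point of $\Phi(p^kX)$ is congruent to $p^kX$ to order $p^k$.
\end{proposition}

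\begin{proof}
First let $k=0$. Embed $\Acal$ in a projective space over the local ring of $v_0$.
The ring $\Ocal=\Ocal_w\cap F$ is a discrete valuation ring with uniformizer $\pi$,
and $\Ocal_w$ is flat over it. Since the points of $X$ are separable over $F$, the
forms over $\Ocal_w$ that vanish on $X$ are spanned by such forms over $\Ocal$.

Let $f$ be one of the latter, and let $x\in\sigma^{-1}X$, written in primitive
coordinates. The form $\sigma^{-1}f$ vanishes at $x$, and each coefficient $a$ of
$f$ satisfies $a\equiv(\sigma^{-1}a)^{m^2}\pmod\pi$. Hence
\[
  f(x^{m^2})\equiv\bigl((\sigma^{-1}f)(x)\bigr)^{m^2}=0\pmod{\pi\Ocal_w}.
\]
The points $mx$ and $x^{m^2}$ agree modulo $\pi$, which proves the case $k=0$.

It remains to show that if $y$ is congruent to a finite set $Y$ to order $e$, then
$py$ is congruent to $pY$ to order $pe$. The map $a\mapsto a^p$ is an automorphism of
$\Ocal_w$ that multiplies valuations by $p$. Transporting the congruence by this
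automorphism shows that $\Frob(y)$ is congruent to $\Frob(Y)$ to order $pe$ on
$\Acal^{(p)}$. The morphism $\Ver:\Acal^{(p)}\to\Acal$ sends the closure of
$\Frob(Y)$ into the closure of $pY$, so it preserves this congruence.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An interpolation determinant}\label{section:determinant}

Choose $\ell\in\{2,3\}$ different from $p$. Let $\Lcal$ be the exterior tensor
product of $g$ copies of $\Ocal_E(\ell^2(O))$. It defines a projectively normal
embedding $A\subset\PP^\nu$ over $K$ whose image is cut out by quadrics. We use forms
of degree $t$ and sections of $\Lcal^t$ interchangeably. For a closed set
$X\subset\PP^\nu(\Kbar)$, let $H(X,t)$ be the codimension of the forms vanishing on
$X$ among all forms of degree $t$. It is nondecreasing in $t$.

\begin{lemma}\label{lemma:doubling}
There is an integer $B$ such that $H(X,t)\le B\,H([m]X,\lfloor t/4\rfloor)$ for all
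finite sets $X\subset A(\Kbar)$ and all $t\ge0$.
\end{lemma}

\begin{proof}
Let $\Rcal=\bigoplus_tH^0(A_\Kbar,\Lcal^t)$. An isomorphism
$[m]^*\Lcal\cong\Lcal^{m^2}$ gives a ring homomorphism $[m]^*:\Rcal\to\Rcal$ that
multiplies degrees by $m^2\ge4$. The sections in $[m]^*\Rcal_1$ have no common zero,
so $\Rcal$ is a finite module over $[m]^*\Rcal$. Let $f_1,\dots,f_B$ be homogeneous
generators. Then $\Rcal_t$ is a sum of at most $B$ spaces
$f_i\cdot[m]^*\Rcal_{t_i}$ with $t_i\le t/4$. Restrict to $X$.
\end{proof}

The N\'eron functions define canonical metrics on the powers of $\Lcal$, and at $v_0$
these are the metrics given by the model $\Acal$. For a vector $\xi$ in a fiber of
$\Lcal^t$ we write $w(\xi)$ for the associated valuation. If $\xi\ne0$ lies over $x$,
then $\int w(\xi)\,dw=\ell^2t\,\hhat(x)$. The next lemma gives sections whose size is
bounded independently of the degree.

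\begin{lemma}\label{lemma:basis}
Let $t$ be a power of $\ell^2$. Then $H^0(A_\Kbar,\Lcal^t)$ has a basis each of whose
elements $s$ satisfies
\[
  w(s(x))\ge\beta_w(s)\quad\text{for all $x\in A(\Kbar)$ and all $w$,}
\]
with rational numbers $\beta_w(s)$ such that $\int\beta_w(s)\,dw\ge-g\Delta_E/24$.
\end{lemma}

\begin{proof}
Taking products reduces us to $g=1$. Write $\ell^2t=n^2$. For $T\in E[n]$, let $f_T$
be a function with divisor $[n]^*(T)-n^2(O)$. By the nondegeneracy of the Weil
pairing, the functions $f_T/f_O$ transform under translation by $E[n]$ through
distinct characters. So the $f_T$ give a basis $(s_T)$ of
$H^0(E_\Kbar,\Ocal_E(n^2(O)))$. Two N\'eron functions for the same divisor differ by a
constant, whence
\[
  w(s_T(x))=w(f_T(x))+n^2\lambda_w(x)=\lambda_w(nx-T)+c_w .
\]
Integrating at one point $x$ gives $\int c_w\,dw=0$. Now use the lower bound
in~\eqref{equation:neron}, together with $\lambda_w\ge0$ at good places.
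\end{proof}

\begin{proposition}\label{proposition:extrapolation}
There are an integer $k\ge0$ and a constant $c_1>0$ with the following property. Let
$\Theta\in A(\Ksep)$, and let $S$ be the $G_F$-orbit of $p^k\Theta$. If $t\ge1$ and
$t\,\hhat(\Theta)\le c_1$, then every form of degree $t$ that vanishes on $S$ also
vanishes on $\Phi(S)$.
\end{proposition}

\begin{proof}
Choose $k$ and $c_1$ so that
\begin{equation}\label{equation:choiceofk}
  p^k>(B+1)\Bigl(\frac{g\Delta_E}{24}+1\Bigr),\qquad c_1=\frac1{162\,m^2p^{2k}} .
\end{equation}
Suppose that a form $f$ of degree $t$ vanishes on $S$ but not on $\Phi(S)$. We may take
$f$ to be defined over $F$. Since $\Phi(S)$ is a single $G_F$-orbit, $f$ then vanishes
at no point of $\Phi(S)$.

Let $t'$ be a power of $\ell^2$ with $2t\le t'\le18t$, and put
\[
  a=H(S,t'),\qquad b=H(S\cup\Phi(S),t')-a .
\]
The multiples of $f$ of degree $t'$ vanish on $S$, and their restrictions to $\Phi(S)$
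span a space of dimension $H(\Phi(S),t'-t)=H([m]S,t'-t)$. By
Lemma~\ref{lemma:doubling},
\begin{equation}\label{equation:increment}
  b\ge a/B>0 .
\end{equation}

Choose points $x_1,\dots,x_a\in S$ and $x_{a+1},\dots,x_{a+b}\in\Phi(S)$ that impose
independent conditions in degree $t'$. Choose elements $s_1,\dots,s_{a+b}$ of the basis
in Lemma~\ref{lemma:basis} such that
\[
  \Xi=\det\bigl(s_j(x_i)\bigr)\in\bigotimes_i\Lcal^{t'}_{x_i}
\]
is nonzero. By the ultrametric inequality, $w(\Xi)\ge\sum_j\beta_w(s_j)$ for all $w$.

Let $w\mid v_0$. Divide each $s_j$ by a scalar of valuation $\beta_w(s_j)$. The
resulting sections are integral on $\Acal_{\Ocal_w}$. Since $\Ocal_w$ is a valuation
ring, we can apply a matrix in $\operatorname{GL}_{a+b}(\Ocal_w)$ to make the last $b$
of them vanish at $x_1,\dots,x_a$. These $b$ sections then vanish on all of $S$, because
$a=H(S,t')$. By Proposition~\ref{proposition:congruence} they have valuation at least
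$p^k$ on $\Phi(S)$. Hence
\[
  w(\Xi)\ge bp^k+\sum_j\beta_w(s_j)\qquad\text{for all $w\mid v_0$.}
\]
Each $x_i$ has height at most $m^2p^{2k}\hhat(\Theta)$, and $\ell^2t'\le162t$.
Integration gives
\[
  bp^k-(a+b)\frac{g\Delta_E}{24}\le\int w(\Xi)\,dw
  =\ell^2t'\sum_i\hhat(x_i)\le a+b .
\]
This contradicts \eqref{equation:choiceofk} and~\eqref{equation:increment}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A zero estimate}\label{section:zero}

Closed sets are taken over $\Kbar$, with their reduced structure. We need two estimates
for Hilbert functions.

\begin{lemma}\label{lemma:hilbert}
Let $X\subset\PP^\nu$ be a closed set of pure dimension $d$.
\begin{enumerate}
\item[\textup{(a)}] For all $t\ge1$ we have $H(X,t)\le\binom{t+d}{d}\deg X$.
\item[\textup{(b)}] If $X$ is a union of irreducible components of the zero set of a
family of forms of degree $s$, then $H(X,t)\ge\binom{t-\nu s+d}{d}\deg X$ for all
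$t\ge\nu s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the theorem of Chardin~\cite{Chardin}. Part (b) is due to Chardin and
Philippon~\cite{ChardinPhilippon}; here is an argument valid in all characteristics.

Take general affine coordinates $x_1,\dots,x_\nu$, and let
$k_0=\Kbar(x_1,\dots,x_d)$. The generic points of $X$ are isolated zeros, in affine
$(\nu-d)$-space over $k_0$, of $\nu-d$ general linear combinations of the given
equations. Let $\Rcal_0$ be the product of the local rings of this complete
intersection at these points. The Bezoutian of the equations is an element of
$\Rcal_0\otimes_{k_0}\Rcal_0$ represented by a polynomial of degree at most $\nu s$, and
it induces an isomorphism from the $k_0$-dual of $\Rcal_0$ onto
$\Rcal_0$~\cite{SchejaStorch}. So $\Rcal_0$ is spanned over $k_0$ by the monomials in
$x_{d+1},\dots,x_\nu$ of degree at most $\nu s$. The same is true of its quotient, the
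product of the function fields of the components of $X$, which has dimension $\deg X$.
Choose $\deg X$ of these monomials that are independent there, and multiply them by all
monomials in $x_1,\dots,x_d$ of degree at most $t-\nu s$.
\end{proof}

By an \emph{$F$-variety} we mean the union of the $G_F$-conjugates of an irreducible
closed subset of $A$. If $X\subset A$ is equidimensional, then
$\deg[m]^{-1}X\le m^{2g}\deg X$. Since $X\subset[m]^{-1}[m]X$, it follows that
$\deg[m]X\ge m^{-2g}\deg X$.

\begin{proposition}\label{proposition:zero}
There is a constant $C_2$ with the following property. Let $S$ be the $G_F$-orbit of a
point of $A(\Ksep)$. Suppose that every form of degree at most $C_2(\#S)^{1/g}$ that
vanishes on $S$ also vanishes on $\Phi(S)$. Then $S$ lies in an $F$-variety $Y\ne A$
with $\Phi(Y)=Y$.
\end{proposition}

\begin{proof}
Choose integers $R\ge2\nu$ and $U$ with
\[
  (1-\nu/R)^{-g}<1+m^{-2g},\qquad U>m^{2g}4^gg!,
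\]
and put $\Lambda=2m^2UR^{g+1}$ and $C_2=2\Lambda^{g+1}$. Let $X_t\subset A$ be the zero
set of the forms of degree $t$ that vanish on $S$. These sets are $G_F$-stable and
decrease with $t$.

\emph{Step 1: the choice of $Y$.} For $0\le d\le g$, let $n_d$ be the least degree of a
$d$-dimensional $F$-variety containing $S$. The least $d$ that minimizes $n_dt^d$ is a
nonincreasing function of $t$. Take an integer $t_*$ with
$(\#S)^{1/g}<t_*\le2(\#S)^{1/g}$, and consider the $g+2$ numbers $t_*\Lambda^i$ for
$0\le i\le g+1$. Two consecutive ones, say $t_0$ and $\Lambda t_0$, have the same
minimizer $d$. We have $d<g$, because $n_gt_0^g>\#S=n_0$. Let $Y\supset S$ be an
$F$-variety of dimension $d$ and degree $n_d$.

\emph{Step 2: $Y\cup\Phi(Y)\subset X_t$ whenever $m^2t<\Lambda t_0$.} We first show that
$Y\subset X_t$ for $t<\Lambda t_0$. If $d=0$, then $Y=S$. If $d>0$ and
$Y\not\subset X_t$, then some form of degree $t$ over $F$ vanishes on $S$ and on no
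component of $Y$. B\'ezout's theorem gives $n_{d-1}\le tn_d$. This contradicts the fact
that $d$ is a minimizer at $\Lambda t_0$.

Now let $m^2t<\Lambda t_0$, and let $f$ be a form of degree $t$ vanishing on $S$. By
hypothesis $f$ vanishes on $\Phi(S)$. So the section $[m]^*(\sigma f)$ of
$\Lcal^{m^2t}$ vanishes on $S$, and hence on $Y$. Therefore $f$ vanishes on $\Phi(Y)$.

\emph{Step 3: $Y\cup\Phi(Y)$ is a union of components of some $X_s$.} For
$m^2t<\Lambda t_0$, let $e(t)$ be the largest dimension of a component of $X_t$ that
contains a component of $Y\cup\Phi(Y)$. This is a nonincreasing function with values
between $d$ and $g$. Among the numbers $Ut_0R^i$ with $0\le i\le g+1$ there are
therefore two consecutive ones, $s$ and $t=Rs$, with $e(s)=e(t)=e$.

Take a component of $X_t$ that realizes $e(t)$, and let $W$ be the union of its
$G_F$-conjugates. Then $W$ is also a union of components of $X_s$. Since $W\subset X_t$
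and $S\subset Y$, Lemma~\ref{lemma:hilbert} gives
\[
  \frac{(t/2)^e}{e!}\deg W\le H(W,t)\le H(S,t)\le H(Y,t)\le(2t)^dn_d .
\]
The set $W$ contains $Y$ or $\Phi(Y)$, so one of $W$ and $\sigma[m]^{-1}W$ contains $S$.
Hence
\[
  n_e\le m^{2g}\deg W<Ut^{d-e}n_d .
\]
On the other hand $n_et_0^e\ge n_dt_0^d$. It follows that $(t/t_0)^{e-d}<U$. As
$t\ge Ut_0$, we get $e=d$.

\emph{Step 4: comparison of degrees.} We now know that $Y\cup\Phi(Y)$ lies in $X_t$ and
is a union of components of $X_s$. Applying Lemma~\ref{lemma:hilbert} again,
\[
  \binom{t-\nu s+d}{d}\deg\bigl(Y\cup\Phi(Y)\bigr)\le H(S,t)\le\binom{t+d}{d}\deg Y .
\]
Thus $\deg(Y\cup\Phi(Y))\le(1-\nu/R)^{-d}\deg Y<(1+m^{-2g})\deg Y$. But
$\deg\Phi(Y)\ge m^{-2g}\deg Y$, so $Y$ and $\Phi(Y)$ share a component. Both are
$F$-varieties, so they are equal.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
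\section{The main theorem in the separable, prime-to-$p$ case}\label{section:separable}

To identify the variety $Y$ we use the following case of the geometric Bogomolov
conjecture. It applies to $A=E^g$ because $E$ has a multiplicative place.

\begin{theorem}[Gubler {\cite[Theorem~1.1]{Gubler}}]\label{theorem:gubler}
Let $A/K$ be an abelian variety that is totally degenerate at some place, equipped with
the canonical height of a symmetric ample line bundle. Let $Y_1\subset A_\Kbar$ be an
irreducible closed subvariety. If the points of height at most $\epsilon$ are Zariski
dense in $Y_1$ for every $\epsilon>0$, then $Y_1$ is a translate of an abelian
subvariety by a torsion point.
\end{theorem}

\begin{proposition}\label{proposition:power}
There is a constant $c_3=c_3(E,K,g)>0$ such that
$\hhat(\Theta)\ge c_3[F(\Theta):F]^{-1/g}$ for every $\Theta\in A(\Ksep)$ whose
coordinates are linearly independent over $\ZZ$.
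\end{proposition}

\begin{proof}
Put $c_3=c_1/C_2$ and suppose that the inequality fails. The orbit $S$ of $p^k\Theta$
has at most $[F(\Theta):F]$ points. By Propositions~\ref{proposition:extrapolation}
and~\ref{proposition:zero}, it lies in an $F$-variety $Y\ne A$ with $\Phi(Y)=Y$.

Let $Y_1$ be a component of $Y$ through $p^k\Theta$, and let $\mu<\infty$ be the infimum
of those $\epsilon$ for which the points of height at most $\epsilon$ are dense in $Y_1$.
This number is unchanged by conjugation over $K$, and it is multiplied by $m^2$ when
$Y_1$ is replaced by $[m]Y_1$. Since $[m]Y_1$ is a conjugate of $Y_1$, we have $\mu=0$. By
Theorem~\ref{theorem:gubler}, a nonzero multiple of $\Theta$ lies in a proper abelian
subvariety of $E^g$. As $\End(E)=\ZZ$, the coordinates of $\Theta$ are dependent.
\end{proof}

Let $\Gamma'$ be the group of points $\gamma$ with $n\gamma\in\Gamma$ for some $n$ prime
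to $p$, and let $F'=K(\Gamma')$. This is a Galois extension of $K$ containing $F$.

\begin{theorem}\label{theorem:separable}
There is a constant $c_4>0$ such that
\[
  \hhat(Q+\gamma)\ge\frac{c_4}{[F'(Q):F']}
  \qquad\text{for all $Q\in E(\Ksep)\smallsetminus\Gdiv$ and $\gamma\in\Gdiv$.}
\]
\end{theorem}

\begin{proof}
The image of $\Gamma'$ is dense in $\Gamma\otimes\RR$, so we may assume that
$\gamma\in\Gamma'$. Replacing $Q$ by $Q+\gamma$, we may assume that $\gamma=O$. Write
$D'=[F'(Q):F']$, and note that $\hhat(Q)>0$ because $Q$ is not a torsion point.

For $N$ prime to $p$, choose points $\theta_i$ with $N\theta_i=P_i$. The fields
$F_N=F(\theta_1,\dots,\theta_r)$ have union $F'$. So we can fix $N$ such that
$[F_N(Q):F_N]=D'$ and $N^2\hhat(Q)\ge1$. Let $n$ be a power of $\ell$ with
$N^2\hhat(Q)\le n^2\le9N^2\hhat(Q)$, and choose $\theta_0$ with $n\theta_0=Q$.

Take $g=r+1$. The point $\Theta=(\theta_0,\dots,\theta_r)$ is separable and has
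independent coordinates. Moreover
\[
  \hhat(\Theta)\le\frac{1+\sum\hhat(P_i)}{N^2},
  \qquad
  [F(\Theta):F]\le N^{2r}D'n^2\le9N^{2g}D'\hhat(Q).
\]
When we insert these estimates in Proposition~\ref{proposition:power}, the powers of $N$
cancel, and we obtain $9D'\hhat(Q)\ge c_3^g\bigl(1+\sum\hhat(P_i)\bigr)^{-g}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bounding the inseparable degree}\label{section:inseparable}

In this section $Q\in E(\Kbar)$, and $M$ and $p^j$ are as in
Remark~\ref{remark:inseparable}.

\begin{lemma}\label{lemma:differential}
If $j\ge1$, then $p^j\Delta_E/12\le2g_K-2+\delta(M/K)+N_E$.
\end{lemma}

\begin{proof}
Let $M'=K(Q)=M^{1/p^j}$. For a nonzero absolute differential $\xi$ of $M'$, put
$w(\xi)=w(\xi/d\pi')$, where $\pi'$ is a uniformizer of $M'$ at $w$. The $p^j$th power map
is an isomorphism $M'\to M$ that multiplies valuations by $p^j$. So the
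Riemann--Hurwitz formula for $M/K$ gives
\[
  \int w(\xi)\,dw=p^{-j}\bigl(2g_K-2+\delta(M/K)\bigr).
\]

Since $K\subset{M'}^p$, the derivation $d$ kills $K$, and absolute differentials of $M'$
are the same as differentials over $K$. Let $\omega$ be a nonzero invariant differential on
$E/K$, and take $\xi=Q^*\omega$. If $\xi=0$, then $d$ kills both coordinates of $Q$, and
hence all of $M'$, which is absurd. So $\xi\ne0$.

Write $\omega=a_v\omega_v$, where $\omega_v$ is a N\'eron differential at $v$. Then
$\sum v(a_v)\deg v=\Delta_E/12$. At a good place $Q$ extends to a section of the smooth
model, so $w(Q^*\omega_v)\ge0$. At a multiplicative place $dq_v=0$, and $Q^*\omega_v$ is a
unit multiple of $dz/z$, where $z$ is a Tate coordinate of $Q$ in the completion of $M'$. So
$w(Q^*\omega_v)\ge-w(\pi')\ge-p^{-j}$. It follows that
$\int w(\xi)\,dw\ge\Delta_E/12-p^{-j}N_E$.
\end{proof}

\begin{lemma}\label{lemma:different}
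Let $K\subset L_0\subset M$, and let $Z$ be the set of conjugates of $Q$ over $L_0$. Then
\[
  \delta(M/L_0)\le N_E+\frac{p^j}{\#Z}\sum_{x,y\in Z,\;x\ne y}\int i_w(x-y)\,dw .
\]
\end{lemma}

\begin{proof}
Fix $w$ and pass to completions. Let $b$ generate the integers of $M_w$ over those of
$L_{0,w}$. For each $L_{0,w}$-embedding $\tau\ne1$ of $M_w$ in an algebraic closure, put
$d_\tau=w(\tau b-b)$. Then $w(\gD_{M/L_0})=\sum d_\tau$, and $w(\tau a-a)\ge d_\tau$ for
every integer $a$ of $M_w$. Each $\tau$ extends uniquely to $K(Q)$, and the points $\tau Q$
are distinct elements of $Z\smallsetminus\{Q\}$. The point $Q'=\Frob^j(Q)$ is defined over
$M$, and on $E^{(p^j)}$ we have
\[
  i_w(\tau Q'-Q')=p^j\,i_w(\tau Q-Q).
\]

At a good place $Q'$ is a section of the smooth model, so $d_\tau\le i_w(\tau Q'-Q')$.

At a multiplicative place, let $z\in M_w^*$ be a Tate coordinate of $Q'$, and let $1/e$ be
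the valuation of a uniformizer of $M_w$. Writing $z$ as a unit times a power of the
uniformizer, we see that $w(\tau z/z-1)\ge d_\tau-1/e$. Hence
$d_\tau\le1/e+i_w(\tau Q'-Q')$. Fewer than $e$ of the numbers $d_\tau$ are nonzero, so the
terms $1/e$ contribute at most $1$.

Integrating over $w$ gives
\[
  \delta(M/L_0)\le N_E+p^j\sum_{x\in Z,\;x\ne Q}\int i_w(x-Q)\,dw .
\]
The last sum does not change when $Q$ is replaced by another point of $Z$, because $dw$ is
Galois invariant.
\end{proof}

\begin{proposition}\label{proposition:inseparable}
There are constants $\epsilon_1>0$ and $C_5$ with the following property. In the situation of
Lemma~\ref{lemma:different}, suppose that $Z$ is $p$-primitive and that
$\hhat(x-y)\le\epsilon_1/\#Z$ for all $x,y\in Z$. Then
$p^j\le C_5\bigl(1+\delta(L_0/K)\bigr)$.
\end{proposition}

\begin{proof}
We may assume that $j\ge1$. Let $\epsilon_1$ be given by Lemma~\ref{lemma:cluster} for
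$\eta=\Delta_E/24$. Then Lemma~\ref{lemma:different} shows that
$\delta(M/L_0)\le N_E+p^j\Delta_E/24$, and Lemma~\ref{lemma:differential} yields
\[
  p^j\Delta_E/24\le2g_K-2+2N_E+\delta(L_0/K).\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The $p$-division tower}\label{section:tower}

Let $G=\Aut(K_\Gamma/K)$, which we identify with the Galois group of $K_\Gamma\cap\Ksep$
over $K$. It has the normal subgroups
\[
  \Pi=\Aut(K_\Gamma/F')\qquad\text{and}\qquad V=\Pi\cap\ker\chi .
\]
Let $\Gamma''$ be the group of points $\gamma$ with $p^n\gamma\in\Gamma$ for some $n$. Then
$\Gdiv=\Gamma'+\Gamma''$, so $\rho\gamma-\gamma\in E[p^\infty]$ for all $\rho\in\Pi$ and
$\gamma\in\Gdiv$. The Kummer pairing $(\tau,\gamma)\mapsto\tau\gamma-\gamma$ identifies $V$
with a closed subgroup of
\begin{equation}\label{equation:kummer}
  \Hom\bigl(\Gamma''/(\Gamma+E[p^\infty]),\,E[p^\infty]\bigr)\cong\ZZ_p^r .
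\end{equation}
Conjugation by $\rho\in G$ acts on $V$ as multiplication by $\chi(\rho)$. The quotient $\Pi/V$
embeds in $1+p^2\ZZ_p$, so it is procyclic, and $\Pi$ is a pro-$p$ group.

\begin{lemma}\label{lemma:inertia}
\leavevmode
\begin{enumerate}
\item[\textup{(a)}] The extension $(K_\Gamma\cap\Ksep)/K$ is unramified at the good ordinary
places and tamely ramified at the multiplicative places. Its inertia groups at the
supersingular places lie in $\Pi$.
\item[\textup{(b)}] The inertia group at some supersingular place contains an element
$\tau_0$ with $\chi(\tau_0)\ne1$.
\item[\textup{(c)}] A finite quotient of $\Pi$ has at most $p^{r+1}$ elements of order $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) At a good place, multiplication by an integer prime to $p$ is \'etale, so $F'/K$ is
unramified. At an ordinary place $\Ver$ is \'etale as well, so a point of $\Gamma''$ is purely
inseparable over an unramified extension. At a multiplicative place, the Tate coordinate of a
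point of $\Gdiv$ has a power in $K_v^*$, so it is purely inseparable over a tame extension.

(b) This is a weak form of a theorem of Igusa. If it failed, then by (a) the separable part
$M$ of $K(T)$ would satisfy $\delta(M/K)\le N_E$ for all $T\in E[p^\infty]$.
Lemma~\ref{lemma:differential} would then bound the inseparable degree of $K(T)$, contrary to
Remark~\ref{remark:perfect}.

(c) Let $\bar V$ be the image of $V$. The elements killed by $p$ lie in at most $p$ cosets of
$\bar V$. Suppose that $\rho^p=1$ and that $\rho$ acts on $\bar V$ by $a\equiv1\pmod{p^2}$. For
$x\in\bar V$ we have $(x\rho)^p=x^{1+a+\dots+a^{p-1}}$, and the exponent is $p$ times a unit. So
the coset of $\rho$ contains at most $p^r$ elements killed by $p$.
\end{proof}

The next lemma lets us remove from a point any dependence on the tower that comes from $\Gdiv$.

\begin{lemma}\label{lemma:translate}
Let $Z$ be a $p$-primitive orbit of $\Aut(\Kbar/K_\Gamma)$ in $E(\Kbar)$. After translating $Z$
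by a suitable point of $\Gdiv$, the following holds:
\begin{equation}\label{equation:dichotomy}
  \text{for every $\rho\in\Pi$, either $\rho Z=Z$ or $\rho Z\cap(Z+\Gdiv)=\emptyset$.}
\end{equation}
\end{lemma}

\begin{proof}
Translates of $Z$ by $\Gdiv$ are again orbits. Let $H$ be the open subgroup of those
$\rho\in\Pi$ for which $\rho Z$ is such a translate. The group $C=\{T:Z+T=Z\}$ is finite of
order prime to $p$, and the equation $\rho Z=Z+c(\rho)$ defines a continuous cocycle
$c:H\to\Gdiv/C$. It suffices to find $\gamma\in\Gdiv$ with $c(\rho)=\rho\gamma-\gamma$, for then
$H$ fixes $Z-\gamma$.

The group $\Gdiv/(C+E[p^\infty])$ has no $p$-torsion, and the pro-$p$ group $H$ acts trivially
on it. So the image of $c$ in this group is zero, and $c$ takes values in $E[p^\infty]$. Its
restriction to $H\cap V$ is a continuous homomorphism. By Pontryagin duality this homomorphism
extends to the group~\eqref{equation:kummer}, where it is given by evaluation at a point of
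$\Gamma''$. Subtracting the coboundary of that point, we may assume that $c$ factors through
$\chi(H)$.

By Lemma~\ref{lemma:inertia}(b), $\chi(H)$ is topologically generated by some $a\ne1$. Since
$E[p^\infty]$ is divisible, $c(a)=(a-1)T$ for some $T\in E[p^\infty]$. Thus $c$ is the
coboundary of $T$.
\end{proof}

Finally we show that, in groups of this shape, the last ramification subgroup accounts for a
fixed proportion of the different. We use the facts on ramification groups
in~\cite[Chapters~IV and~XV]{Serre}.

\begin{lemma}\label{lemma:break}
Let $L_w/K_v$ be a finite Galois extension whose inertia group $I$ is a nontrivial $p$-group.
Suppose that $I$ has an abelian normal subgroup $J$ generated by $r$ elements, with $I/J$ cyclic.
Let $u$ be the last break in the upper numbering, and put $\kappa=1/(4p^{3r+1})$. Then $u\ge1$
and $w(\gD_{L_w/K_v})\le1+u$. Further, there is a $\rho\in I$ of order $p$ such that
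\[
  w(\rho a-a)\ge\kappa u\qquad\text{for all integers $a$ of $L_w$.}
\]
\end{lemma}

\begin{proof}
We have $u\ge1$ because $I$ is a $p$-group. The bound for the different follows from the formula
$w(\gD)=\int_{-1}^u(1-1/\#I^t)\,dt$.

Replacing $K_v$ by the fixed field of $I$, we may assume that the extension is totally ramified.
In characteristic $p$, the $p$th power of a unit of level $n$ has level $pn$. By local class field
theory, any abelian Galois group $B_0$ over a local field of characteristic $p$ therefore
satisfies
\begin{equation}\label{equation:abelian}
  (B_0^t)^p\subset B_0^{pt}\qquad\text{for $t>0$.}
\end{equation}
Apply this to the cyclic group $I/J$, of order $e_1$ say. We find that $\#(I/J)^t\le p$ for
$t>u/2$. So the Herbrand function $\psi$ of $I/J$ satisfies
\[
  \psi(u)\le e_1u\qquad\text{and}\qquad\psi(t)>\frac{e_1u}{4p}\quad\text{for $t>3u/4$.}
\]
In particular $p^3\psi(t)>\psi(u)$ for $t>3u/4$. Now $I^t\cap J=J^{\psi(t)}$, and $J^s$ is trivial
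for $s>\psi(u)$. Applying~\eqref{equation:abelian} to $J$ shows that $I^t\cap J$ is killed by
$p^3$. Hence $\#I^t\le p^{3r+1}$ for $t>3u/4$.

The last break in the lower numbering is thus
\[
  b=\int_0^u[I:I^t]\,dt\ge\kappa u\cdot\#I .
\]
An element $\rho$ of order $p$ in the last ramification group satisfies
$w(\rho a-a)\ge(b+1)/\#I$ for all integers $a$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Completion of the proof}\label{section:completion}

By Proposition~\ref{proposition:reduction}(b), Theorem~\ref{theorem:main} is a consequence of the
following statement.

\begin{theorem}\label{theorem:primitive}
There is a constant $c>0$ with the following property. If $Q_0\notin\Gdiv$ and the $D$ conjugates
of $Q_0$ over $K_\Gamma$ form a $p$-primitive set, then $\hhat(Q_0)\ge c/D$.
\end{theorem}

\begin{proof}
All constants below depend only on $E$, $K$ and $\Gamma$. Put $h=\hhat(Q_0)$. We may assume that
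$Dh$ is smaller than any given such constant, since otherwise there is nothing to prove.

\emph{Step 1: normalization.} By Lemma~\ref{lemma:translate} there is a point $Q=Q_0-\gamma$, with
$\gamma\in\Gdiv$, whose set $Z$ of conjugates over $K_\Gamma$ satisfies~\eqref{equation:dichotomy}.
Since $\Pi$ is normal in $G$, every $G$-conjugate of $Z$ satisfies~\eqref{equation:dichotomy} too.
The conjugates of $\gamma$ over $K$ differ by torsion points, so
\begin{equation}\label{equation:differences}
  \hhat(x-y)\le4h\qquad\text{for all conjugates $x,y$ of $Q$ over $K$.}
\end{equation}

Let $L_0\subset K_\Gamma\cap\Ksep$ be the fixed field of the stabilizer of $Z$ in $G$, and let $L$
be its Galois closure over $K$. The group $\Gal(L/K)$ acts faithfully on the set of $G$-conjugates
of $Z$. Let $\bar\Pi$ be the image of $\Pi$ in this group.

Let $M$ and $p^j$ be attached to $Q$ as in Remark~\ref{remark:inseparable}. An automorphism that
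fixes $Q$ preserves $Z$, so $L_0\subset M$, and $Z$ is the set of conjugates of $Q$ over $L_0$.
Taking $4Dh\le\epsilon_1$, we obtain from Proposition~\ref{proposition:inseparable} that
\begin{equation}\label{equation:pj}
  p^j\le C_5\bigl(1+\delta(L/K)\bigr).
\end{equation}

\emph{Step 2: $L/K$ is unramified at the supersingular places.} Suppose not. Among these places,
let $v$ be one at which the last upper break $u$ of $L/K$ is largest. By
Lemma~\ref{lemma:inertia}(a), the inertia groups at supersingular places are subgroups of
$\bar\Pi$, so Lemma~\ref{lemma:break} applies to them. There are only finitely many such places,
and all other ramification is tame and lies over the bad places. Hence~\eqref{equation:pj} and
$u\ge1$ give
\begin{equation}\label{equation:pju}
  p^j\le C_6u .
\end{equation}

For each $w\mid v$, Lemma~\ref{lemma:break} provides an element of order $p$ in $\bar\Pi$ that lies
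in the inertia group at $w$ and acts trivially on $\Ocal_w\cap L$ modulo the ideal
$\{a:w(a)\ge\kappa u\}$. By Lemma~\ref{lemma:inertia}(c), a single element $\rho$ does this for all
$w$ in a set $\Omega$ of measure at least $p^{-r-1}$.

Since $\rho\ne1$, there is a $G$-conjugate $Z_1$ of $Z$ with $Z_2=\rho Z_1\ne Z_1$.
By~\eqref{equation:dichotomy}, the set $Z_1\cup Z_2$ is $p$-primitive and has $2D$ elements.

The sets $\Frob^j(Z_1)$ and $\Frob^j(Z_2)$ consist of separable points and are stable under
$\Aut(\Kbar/L)$. So they are reduced divisors on $E^{(p^j)}$ defined over $L$, and $\rho$ carries
the first to the second. Let $w\in\Omega$. The closures of these divisors in the smooth model over
$\Ocal_w\cap L$ coincide modulo $\{a:w(a)\ge\kappa u\}$. Hence, for $y\in Z_2$, a local equation of
the first closure has valuation at least $\kappa u$ at $\Frob^j(y)$. That is,
\[
  p^j\sum_{x\in Z_1}i_w(x-y)=\sum_{x\in Z_1}i_w\bigl(\Frob^j(x-y)\bigr)\ge\kappa u .
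\]
Sum over $y$, integrate over $\Omega$, and use~\eqref{equation:pju}. The result is
\[
  \sum_{x\in Z_1,\;y\in Z_2}\int i_w(x-y)\,dw\ge\frac{\kappa D}{C_6p^{r+1}} .
\]
Now apply Lemma~\ref{lemma:cluster} to $Z_1\cup Z_2$ with $\eta=\kappa/(3C_6p^{r+1})$.
By~\eqref{equation:differences} its hypothesis holds once $Dh$ is small enough, and it bounds the
left-hand side by $2\eta D$. This is a contradiction.

\emph{Step 3: descent to the prime-to-$p$ tower.} We now have $\delta(L/K)\le N_E$,
so~\eqref{equation:pj} gives $p^j\le C_7$.

The element $\tau_0$ of Lemma~\ref{lemma:inertia}(b) is trivial in $\bar\Pi$. Let $p^b$ be the exact
power of $p$ dividing $\chi(\tau_0)-1$. Since $\tau_0$ acts on $V$ by $\chi(\tau_0)$, the image of $V$
in $\bar\Pi$ is killed by $p^b$. The quotient of $\bar\Pi$ by this image is a quotient of
$\chi(\Pi)/(1+p^b\ZZ_p)$. Hence $\#\bar\Pi\le p^{b(r+1)}=C_8$.

It follows that $Q$ has at most $C_8D$ conjugates over $F'$. The point $p^jQ$ lies in
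$E(\Ksep)\smallsetminus\Gdiv$, and its degree over $F'$ is at most $C_8D$.
Theorem~\ref{theorem:separable} gives
\[
  C_7^2\,h\ge\hhat(p^jQ+p^j\gamma)\ge\frac{c_4}{C_8D} .
\]
This proves Theorem~\ref{theorem:primitive}, and therefore Theorem~\ref{theorem:main}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{Amoroso} F. Amoroso, On a conjecture of G. R\'emond,
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) \textbf{15} (2016), 599--608.

\bibitem{AmorosoDavid} F. Amoroso and S. David, Le probl\`eme de Lehmer en dimension
sup\'erieure, \emph{J. Reine Angew. Math.} \textbf{513} (1999), 145--179.

\bibitem{AmorosoDvornicich} F. Amoroso and R. Dvornicich, A lower bound for the height in
abelian extensions, \emph{J. Number Theory} \textbf{80} (2000), 260--272.

\bibitem{AmorosoViada} F. Amoroso and E. Viada, Small points on rational subvarieties of
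tori, \emph{Comment. Math. Helv.} \textbf{87} (2012), 355--383.

\bibitem{AmorosoZannier} F. Amoroso and U. Zannier, A relative Dobrowolski lower bound over
abelian extensions, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) \textbf{29} (2000),
711--727.

\bibitem{BakerSilverman} M. Baker and J. H. Silverman, A lower bound for the canonical height
on abelian varieties over abelian extensions, \emph{Math. Res. Lett.} \textbf{11} (2004),
377--396.

\bibitem{Chardin} M. Chardin, Une majoration de la fonction de Hilbert et ses cons\'equences
pour l'interpolation alg\'ebrique, \emph{Bull. Soc. Math. France} \textbf{117} (1989),
305--318.

\bibitem{ChardinPhilippon} M. Chardin and P. Philippon, R\'egularit\'e et interpolation,
\emph{J. Algebraic Geom.} \textbf{8} (1999), 471--481.

\bibitem{CheccoliDill} S. Checcoli and G. A. Dill, New evidence for R\'emond's generalisation
of Lehmer's conjecture, arXiv:2506.18776.

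\bibitem{CDPT} A. Conti, I. Del Corso, A. Plessis and L. Terracini, Small points in radical
extensions of number fields, arXiv:2607.29208.

\bibitem{Dobrowolski} E. Dobrowolski, On a question of Lehmer and the number of irreducible
factors of a polynomial, \emph{Acta Arith.} \textbf{34} (1979), 391--401.

\bibitem{Ghioca} D. Ghioca, Elliptic curves over the perfect closure of a function field,
\emph{Canad. Math. Bull.} \textbf{53} (2010), 87--94.

\bibitem{GHP} R. Grizzard, P. Habegger and L. Pottmeyer, Small points and free abelian groups,
\emph{Int. Math. Res. Not.} (2015), 10657--10679.

\bibitem{Gubler} W. Gubler, The Bogomolov conjecture for totally degenerate abelian varieties,
\emph{Invent. Math.} \textbf{169} (2007), 377--400.

\bibitem{Habegger} P. Habegger, Small height and infinite nonabelian extensions,
\emph{Duke Math. J.} \textbf{162} (2013), 2027--2076.

\bibitem{HindrySilverman} M. Hindry and J. H. Silverman, On Lehmer's conjecture for elliptic
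curves, in \emph{S\'eminaire de Th\'eorie des Nombres, Paris 1988--1989}, Progr. Math.
\textbf{91}, Birkh\"auser, 1990, 103--116.

\bibitem{Kim} M. Kim, Purely inseparable points on curves of higher genus,
\emph{Math. Res. Lett.} \textbf{4} (1997), 663--666.

\bibitem{Plessis} A. Plessis, A new way to tackle a conjecture of R\'emond, arXiv:2201.06226.

\bibitem{Remond} G. R\'emond, G\'en\'eralisations du probl\`eme de Lehmer et applications \`a la
conjecture de Zilber--Pink, \emph{Panor. Synth\`eses} \textbf{52} (2017), 243--284.

\bibitem{Rossler} D. R\"ossler, On the group of purely inseparable points of an abelian variety
defined over a function field of positive characteristic, \emph{Comment. Math. Helv.}
\textbf{90} (2015), 23--32.

\bibitem{SchejaStorch} G. Scheja and U. Storch, \"Uber Spurfunktionen bei vollst\"andigen
Durchschnitten, \emph{J. Reine Angew. Math.} \textbf{278/279} (1975), 174--190.

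\bibitem{Serre} J.-P. Serre, \emph{Local Fields}, Graduate Texts in Math. \textbf{67},
Springer, 1979.

\bibitem{Silverman} J. H. Silverman, \emph{Advanced Topics in the Arithmetic of Elliptic Curves},
Graduate Texts in Math. \textbf{151}, Springer, 1994.

\bibitem{Steprans} J. Stepr\=ans, A characterization of free abelian groups,
\emph{Proc. Amer. Math. Soc.} \textbf{93} (1985), 347--349.

\end{thebibliography}

\end{document}
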